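\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\begin{center}
\textbf{\Large Generic Paths and the Isomorphism Theorem\\[1mm]
for Generalized Kac--Moody Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
In [\textbf{I}], Ishii deduced an isomorphism theorem for Joseph--Lamprou's path crystals
from Littelmann's isomorphism theorem for Kac--Moody algebras. We give a short elementary
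proof of Ishii's theorem which does not assume Littelmann's. The argument uses neither chains
of roots nor the Bruhat order: we bend a straight path at a generic point, so that it meets
only one wall at a time, and follow a single sign condition through the root operators.
\end{quote}

\section{Introduction}
P.~Littelmann's path model ([\textbf{Li1-2}]) produces a crystal for a Kac--Moody algebra by
applying root operators to a dominant path. His isomorphism theorem ([\textbf{Li2}, Theorem 7.1])
states that this crystal depends only on the end point of the path. The proof develops the chain
combinatorics of Lakshmibai--Seshadri paths, extends it to paths glued from pieces of such
paths, and then uses a deformation. For finite Coxeter groups, [\textbf{BBO}] gives another
approach, based on braid relations for Pitman transforms and on dihedral computations.

A.~Joseph and P.~Lamprou ([\textbf{JL}]) carried the model over to generalized Kac--Moody
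algebras. They defined the crystal $\mathbb{B}(\lambda)$ of generalized Lakshmibai--Seshadri paths
(\textit{GLS paths}), and proved the isomorphism theorem for a concatenation of two dominant
straight paths. M.~Ishii ([\textbf{I}, Theorem 1.0.1]) extended it to all dominant concatenations of
straight paths with directions in the Tits cone. His proof combines Littelmann's theorem, applied to an
auxiliary Kac--Moody algebra, with Joseph--Lamprou's description of the root operators on GLS paths.

In this paper, we prove Ishii's theorem directly from the definition of the root operators.
The Borcherds--Cartan matrix is arbitrary, and the notation is explained in \S 2.

\begin{thm}\label{main}
Let $\lambda_1,\ldots,\lambda_n\in P$ satisfy the following conditions:
\begin{itemize}
\item[(1)] $\alpha_i^\vee(\lambda_k)\ge 0$ for all $i\in I^{im}$ and all $k$;
\item[(2)] $\lambda_1+\cdots+\lambda_k\in P^+$ for all $k$.
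\end{itemize}
Put $\lambda=\lambda_1+\cdots+\lambda_n$. Then there is an isomorphism of crystals
$$\mathbb{B}(\lambda)\xrightarrow{\ \cong\ }\cF(\pi_{\lambda_1}\otimes\cdots\otimes\pi_{\lambda_n}),\qquad
F\pi_\lambda\longmapsto F(\pi_{\lambda_1}\otimes\cdots\otimes\pi_{\lambda_n})\quad(F\in\cF).$$
\end{thm}
Condition (1) holds for weights in the Tits cone, and (2) holds if the concatenation is a dominant
path. Hence this statement contains [\textbf{I}, Theorem 1.0.1].

The difficulty in the isomorphism theorem is to show that the minima of the simple coroots along
the paths are integers. Integrality passes to limits, so it suffices to check it for a path which
runs from $0$ to a \textit{generic} dominant point and then to a weight. Every fold made by the
root operators then lies on exactly one wall, and is a single reflection. Thus there are no chains
to keep track of, and one short induction (Lemma \ref{fold}) takes the place of the theory of
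Lakshmibai--Seshadri paths and their gluings. Apart from basic properties of real roots, the proof quotes only
the equality $\mathbb{B}(\lambda)=\cF\pi_\lambda$ of [\textbf{JL}], which serves to identify
the left-hand side.

Several ideas below come from earlier work. Combining integrality with the continuity of the root
operators, and straightening two segments at a time, are due to Littelmann ([\textbf{Li2}]);
see also [\textbf{BGL}] for integrality by approximation. Crossing one wall at a time is the
point of view of the gallery and alcove models ([\textbf{GL}, \textbf{LP}]). The sign conditions
in Lemma \ref{fold} play the roles of the Bruhat covering condition in those models and of
Littelmann's gluing condition. Splitting an imaginary index into real ones is Ishii's idea
([\textbf{I}, \S 4.1]); we prove what we need about it without GLS paths.

The paper has the following plan. In Section 2, we fix the notation. In Section 3, we prove the theorem
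when all indices are real. In Section 4, we treat imaginary indices.

\section{Preliminaries}

\subsection{Generalized Kac--Moody algebras}
A \textit{Borcherds--Cartan matrix} is an integer matrix $A=(a_{ij})_{i,j\in I}$, with $I$
countable, such that $a_{ij}\le0$ for $i\ne j$, $a_{ij}=0$ implies $a_{ji}=0$, and each $i$ is
either \textit{real} ($a_{ii}=2$) or \textit{imaginary} ($a_{ii}\le0$). We write
$I=I^{re}\sqcup I^{im}$ accordingly. Fix a real vector space $V$ with linearly independent vectors
$\alpha_i$ and linearly independent linear forms $\alpha_i^\vee$ such that
$\alpha_i^\vee(\alpha_j)=a_{ij}$. The weight lattice $P\subset V$ contains $Q=\sum_i\ZZ\alpha_i$,
and each $\alpha_i^\vee$ takes integer values on it. A vector $x$ is \textit{dominant} if
$\alpha_i^\vee(x)\ge0$ for all $i$, and $P^+$ is the set of dominant elements of $P$.
We write $x\preceq y$ if $y-x\in\sum_i\mathbb{R}_{\ge0}\alpha_i$.

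Put $r_i(x)=x-\alpha_i^\vee(x)\alpha_i$. Let $\mathcal{W}$ be the monoid generated by all the $r_i$,
and $W$ the group generated by those with $i\in I^{re}$. The \textit{Tits cone} is
$\mathcal{W}P^+$. It equals $WP^+$, and $\alpha_i^\vee\ge0$ on it for $i\in I^{im}$
([\textbf{JL}, \S 2.2.1 and \S 2.2.6]). These two facts are needed only to compare our
hypotheses with those of [\textbf{I}].

\subsection{Root operators}
A \textit{path} is a continuous piecewise-linear map $\eta:[0,T]\to V$ with $\eta(0)=0$ and
$\wt(\eta):=\eta(T)\in P$. Put $H_i=H_i^\eta=\alpha_i^\vee\circ\eta$, and let $m_i=m_i^\eta$ be the least
integer value of $H_i$. The root operators of [\textbf{JL}, \S 4.1] are as follows.

Let $i\in I$. If $H_i(T)=m_i$, then $f_i\eta=\zero$. Otherwise, let $t_0$ be the last time at which
$H_i=m_i$, and $t_1$ the first time after $t_0$ at which $H_i=m_i+1$. Then
$$f_i\eta=\eta-\psi\alpha_i,\quad\text{where }\psi=0,\ H_i-m_i,\ 1
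\text{ on }[0,t_0],\ [t_0,t_1],\ [t_1,T],\text{ respectively.}$$
Let $i\in I^{re}$. If $m_i=0$, then $e_i\eta=\zero$. Otherwise, let $t_1$ be the first time at which
$H_i=m_i$, and $t_0$ the last time before $t_1$ at which $H_i=m_i+1$. Then
$$e_i\eta=\eta+\chi\alpha_i,\quad\text{where }\chi=0,\ m_i+1-H_i,\ 1
\text{ on }[0,t_0],\ [t_0,t_1],\ [t_1,T],\text{ respectively.}$$
The functions $\psi$ and $\chi$ depend only on $H_i$. For real $i$, both operators apply an
affine reflection $x\mapsto r_ix+k\alpha_i$, $k\in\ZZ$, to the piece $\eta|_{[t_0,t_1]}$, and translate
the other two pieces by elements of $Q$.

The operators commute with precomposition by a nondecreasing piecewise-linear surjection of intervals,
so we may choose convenient parametrizations. We put $\pi_\mu(t)=t\mu$ for $t\in[0,1]$, and write $\otimes$ for
concatenation without rescaling. For $\Lambda=(\lambda_1,\ldots,\lambda_n)$, the path
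$\pi_\Lambda:=\pi_{\lambda_1}\otimes\cdots\otimes\pi_{\lambda_n}$ is thus defined on $[0,n]$.
Let $\cF$ be the monoid of words in the $f_i$, and $\cF\pi$ the set of paths $F\pi\ne\zero$, $F\in\cF$.

\subsection{Crystal structure}
On the sets of paths considered below, the crystal structure is given by $\wt$,
$\varepsilon_i=-m_i$, $\varphi_i=\varepsilon_i+\alpha_i^\vee(\wt)$, the operators above, and
the following operators $e_i$ for $i\in I^{im}$. For such $i$, the function $H_i^\zeta$ of each
path $\zeta$ in the set will be nondecreasing. Hence $m_i=0$ and, if $f_i\zeta\neq\zero$, we have
$\psi=\min\{1,H_i^\zeta\}=\min\{1,H_i^{f_i\zeta}/(1-a_{ii})\}$. So $\zeta$ is determined by
$f_i\zeta$. One defines $e_i\eta$ to be the path $\zeta$ in the set with $f_i\zeta=\eta$, and
$\zero$ if there is none. This is the ``cutoff'' of [\textbf{I}, \S 3.3]; see also
Proposition \ref{comp}.

For $\lambda\in P^+$, the crystal of GLS paths of shape $\lambda$ is
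\begin{equation}\label{GLS}
\mathbb{B}(\lambda)=\cF\pi_\lambda
\end{equation}
by [\textbf{JL}, Proposition 6.3.5]. We use no other property of GLS paths, and the reader may
take (\ref{GLS}) as a definition.

\section{The Kac--Moody case}
Throughout this section, $I=I^{re}$ is finite and $V$ is finite-dimensional. Let $\cA$ be the monoid of
words in the $e_i$ and $f_i$, and define $\cA\pi$ in the same way as $\cF\pi$.

By a \textit{coroot}, we mean a form $\beta^\vee=w\alpha_i^\vee=\alpha_i^\vee\circ w^{-1}$ attached to a real root
$\beta=w\alpha_i$, $w\in W$; the corresponding reflection is $r_\beta=wr_iw^{-1}$.
We use the following standard facts ([\textbf{Kac}, \S 3.7, \S 3.12, \S 5.1]).
A coroot is an integer combination of the $\alpha_i^\vee$ with coefficients of one sign, and $\beta^\vee$ is
positive if and only if $\beta$ is. Distinct positive coroots are not proportional, and $r_i$ permutes
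the positive coroots other than $\alpha_i^\vee$. If $p$ is dominant, then $wp\preceq p$ for all $w\in W$. If all
$\alpha_i^\vee(p)>0$, then $wp$ is dominant only for $w=1$.

\subsection{Integral paths}
\begin{define}
A path is integral if, for each $i$ and each subinterval $[a,b]$, the minimum of $H_i$ on $[a,b]$ is either an
integer or attained at $a$ or $b$.
\end{define}
For an integral path, $m_i=\min H_i$. A concatenation of integral paths is integral. So is a path which is a
uniform limit of integral paths, since the inequality $\min_{[a,b]}H_i<\min\{H_i(a),H_i(b)\}$ persists under
small perturbations. The next lemma is well known (cf.\ [\textbf{Li2}, \S 2], [\textbf{BBO}, \S 3.2]).

\begin{lem}\label{basic}
Let $\eta$ and $\zeta$ be integral paths.
\begin{itemize}
\item[(1)] If $f_i\eta\ne\zero$ (resp., $e_i\eta\ne\zero$), then $H_i$ is monotone on $[t_0,t_1]$, and
$$\psi(t)=\min\bigl\{1,\ \min_{[t,T]}H_i-m_i\bigr\}\quad
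\Bigl(\text{resp., }\chi(t)=\max\bigl\{0,\ m_i+1-\min_{[0,t]}H_i\bigr\}\Bigr).$$
Moreover, $e_if_i\eta=\eta$ (resp., $f_ie_i\eta=\eta$).
\item[(2)] $f_i(\eta\otimes\zeta)$ is $f_i\eta\otimes\zeta$ if $\varphi_i(\eta)>\varepsilon_i(\zeta)$, and
$\eta\otimes f_i\zeta$ otherwise. The same holds for $e_i$, with $\ge$ in place of $>$.
\end{itemize}
\end{lem}
\pf
(1) Consider $f_i$. We have $H_i>m_i$ after $t_0$. If $H_i(a)>H_i(b)$ for some $a<b$ in $[t_0,t_1]$, then
the minimum on $[a,t_1]$ lies in $(m_i,m_i+1)$ and is attained at neither end. The same happens on
$[t_1,T]$ if $H_i<m_i+1$ somewhere after $t_1$. Both contradict integrality, and the formula for $\psi$
follows. The function $H_i-2\psi$ first reaches its minimum $m_i-1$ at $t_1$, and its last earlier visit to
$m_i$ is at $t_0$. So $e_i$ undoes $f_i$. For $e_i$, reverse the time.

(2) The minima of $H_i^{\eta\otimes\zeta}$ over the two factors are $m_i^\eta$ and
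$m_i^\eta+\varphi_i(\eta)-\varepsilon_i(\zeta)$. Comparing them locates $[t_0,t_1]$. \qed

\subsection{Generic paths}
Fix $\nu\in P$, not necessarily dominant. Let $C\subset V$ be the cone of dominant vectors. For $p\in C$, define the path
$$\theta_p(t)=\begin{cases}tp&t\in[0,1],\\ \nu+(2-t)(p-\nu)&t\in[1,2],\end{cases}$$
which runs from $0$ to $p$ and then to $\nu$. We call $p$ \textit{generic} if the numbers $1$ and
$\alpha_i^\vee(p)$, $i\in I$, are linearly independent over $\mathbb{Q}$. This excludes countably many affine
hyperplanes, so generic points are dense in $C$.

\begin{lem}\label{wall}
Let $p$ be generic, $w\in W$ and $q\in Q$. No coroot vanishes on $wp$ or $w(\nu-p)$. For $0<t<2$, at most one
positive coroot takes an integer value at $w\theta_p(t)+q$, and none does if $t=1$.
\end{lem}
\pf
We may assume that $w=1$ and $q=0$. Modulo $P$, the point $\theta_p(t)$ is $x=s(p-\kappa)$ with
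$\kappa\in\{0,\nu\}$ and $0<s\le1$, where $s=1$ if $t=1$. Every coroot takes an irrational value at
$p-\kappa$, which gives the first and the last assertions. Suppose that positive coroots $\gamma,\delta$ take
integer values $k,l$ at $x$. Then $k,l\ne0$, and $l\gamma-k\delta$ vanishes at $p-\kappa$, so it takes an integer
value at $p$. By genericity, $l\gamma=k\delta$, and hence $\gamma=\delta$. \qed

Let $u$ and $v$ be the left and right derivatives of a path at an interior time $t$. We call a
positive coroot $\gamma$ a \textit{valley} at $t$ if $\gamma(u)<0<\gamma(v)$.

\begin{lem}\label{fold}
Let $p$ be generic. Then every $\eta\in\cA\theta_p$ is integral, and has the following properties.
\begin{itemize}
\item[(a)] There is a finite subdivision of $[0,2]$, not having $1$ as a division point, such that on each
of its intervals $\eta=w\theta_p+q$ for some $w\in W$ and $q\in Q$.
\item[(b)] There is no valley at $t=1$. If $t\ne1$ and $u\ne v$, then there is a positive real root $\beta$ such that
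$$u=r_\beta v,\qquad\beta^\vee(v)>0,\qquad\beta^\vee(\eta(t))\in\ZZ,$$
and such that $r_\beta\gamma$ is positive for every valley $\gamma\ne\beta^\vee$ at $t$.
\end{itemize}
\end{lem}
\pf
We first show that (a) and (b) imply integrality. By (a) and Lemma \ref{wall}, $H_i$ has no constant
piece. So if it has a local minimum at an interior time $t$, then $\alpha_i^\vee$ is a valley at $t$, and (b)
provides a root $\beta$. Put $c=\alpha_i^\vee(\beta)$. From
$\alpha_i^\vee(u)=\alpha_i^\vee(v)-c\beta^\vee(v)$, we get $c>0$. If $\beta\ne\alpha_i$, then
$r_\beta\alpha_i^\vee=\alpha_i^\vee-c\beta^\vee$ has a negative coefficient, contrary to (b).
Therefore $\beta=\alpha_i$, and $H_i(t)\in\ZZ$.

The path $\theta_p$ satisfies (a) and (b), because positive coroots are positive on $p$. Suppose that $\eta$
satisfies them, and let $\xi\neq\zero$ be $f_i\eta$ or $e_i\eta$. Since $H_i$ takes integer values at $t_0$ and $t_1$,
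Lemma \ref{wall} gives $t_0,t_1\ne1$. Thus $\xi$ satisfies (a). It inherits (b) at the times outside
$[t_0,t_1]$. In the remaining two cases, $u$, $v$ and $H_i$ refer to $\eta$.

\medskip
\noindent\underline{Case 1: $t_0<t<t_1$.}
\smallskip

The derivatives of $\xi$ are $r_iu$ and $r_iv$. By Lemma \ref{basic} (1), $\alpha_i^\vee(u)$ and
$\alpha_i^\vee(v)$ have the same sign. So $\alpha_i^\vee$ is not a valley of $\xi$, and every valley of $\xi$ is
$r_i\gamma$ for a valley $\gamma$ of $\eta$. This settles the cases $t=1$ and $u=v$.
Otherwise, take the root $\beta$ for $\eta$. As $\beta^\vee$ has opposite signs on $u$ and $v$, we have
$\beta\ne\alpha_i$. So $r_i\beta$ is positive, and it satisfies the three displayed conditions for $\xi$.
Let $\gamma\ne\beta^\vee$ be a valley of $\eta$. The positive coroot $r_\beta\gamma$ takes the values $\gamma(v)$
and $\gamma(u)$ at $u$ and $v$, and these have opposite signs. So $r_\beta\gamma\ne\alpha_i^\vee$, and
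$r_{r_i\beta}(r_i\gamma)=r_i(r_\beta\gamma)$ is positive.

\medskip
\noindent\underline{Case 2: $t\in\{t_0,t_1\}$ and $0<t<2$.}
\smallskip

Exactly one of $u$ and $v$ is reflected by $r_i$. By Lemma \ref{wall}, $\alpha_i^\vee$ is the only positive coroot
with an integer value at $\eta(t)$. If $u\ne v$, then (b) gives $u=r_iv$, so the two derivatives of $\xi$ are equal.
If $u=v$, then $H_i$ is not minimal at $t$. Hence either the operator is $f_i$, $t=t_1$ and
$\alpha_i^\vee(v)>0$, or it is $e_i$, $t=t_0$ and $\alpha_i^\vee(v)<0$. In both situations, $\alpha_i^\vee$ becomes a valley
of $\xi$. Then (b) holds with $\beta=\alpha_i$, since $r_i$ permutes the other positive coroots. \qed

In (b), we have $v-u=\beta^\vee(v)\beta\succeq0$. So, for generic $p$ and $\eta\in\cA\theta_p$,
\begin{equation}\label{mono}
\text{the derivative of $\eta$ is nondecreasing for $\preceq$ on $[0,1]$ and on $[1,2]$.}
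\end{equation}

\subsection{An isomorphism theorem}
\begin{prop}\label{deform}
Let $D\in\cA$. If $D\theta_p\ne\zero$ for one $p\in C$, then this holds for all $p\in C$. In that case, $D\theta_p$ is
integral and depends continuously on $p$ in the uniform norm, while its weight and its numbers $m_i$ do not depend on $p$.
\end{prop}
\pf
We use induction on the length of $D$. Suppose that $D\theta_p$ is nonzero for all $p$ and continuous in $p$, as is
the case for the empty word. It is integral for generic $p$ by Lemma \ref{fold}, and hence for all $p$ by density.
So $m_i$ is a continuous integer-valued function on the convex set $C$, and is constant. The weight is
determined by $\nu$ and $D$. Therefore, whether $e_i$ or $f_i$ sends $D\theta_p$ to $\zero$ does not depend on $p$.
If it does not, the resulting path is continuous in $p$ by the formulas of Lemma \ref{basic} (1). \qed

\begin{cor}\label{concave}
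Let $\Lambda\in P^n$ and $\eta=\pi_\Lambda-\sum_j\Psi_j\alpha_j\in\cA\pi_\Lambda$. Then $\eta$ is integral, and each
$\Psi_j$ is concave on each interval $[k-1,k]$.
\end{cor}
\pf
For $n=1$, take $\nu=\lambda_1$, so that $\theta_0$ is a reparametrization of $\pi_\nu$. Integrality is given by
Proposition \ref{deform}. For generic $p$, the coefficients of $\theta_p-D\theta_p$ are concave on $[1,2]$ by
(\ref{mono}), and we let $p$ tend to $0$. For general $n$, Lemma \ref{basic} (2) gives
$\cA\pi_\Lambda\subset\cA\pi_{\lambda_1}\otimes\cdots\otimes\cA\pi_{\lambda_n}$. \qed

\begin{lem}\label{top}
Let $\nu\in P^+$, $p\in C$ and $\eta\in\cA\theta_p$. Then $\wt(\eta)\preceq\nu$. If $m_i^\eta=0$ for all $i$, then
$\eta=\theta_p$.
\end{lem}
\pf
Write $\eta=D\theta_p$. The derivative of $D\pi_\nu$ takes its values in $W\nu$, so
$\wt(\eta)=\wt(D\pi_\nu)\preceq\nu$. By Proposition \ref{deform}, it suffices to prove the second assertion for generic $p$.
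The initial derivative of $\eta$ lies in $Wp$ and is dominant, so it is $p$. On $[0,1]$, the derivative is
nondecreasing and remains in $Wp$, whose largest element is $p$. Hence $\eta=\theta_p$ on $[0,1]$.
By Lemma \ref{fold} (a), this equality extends slightly beyond $t=1$. Now (\ref{mono}) shows that the derivative
is $\succeq\nu-p$ on $[1,2]$. Since $\wt(\eta)\preceq\nu$, it equals $\nu-p$ there. \qed

We write $\pi\sim\pi'$ if $D\pi\mapsto D\pi'$, $D\in\cA$, is a well-defined isomorphism of crystals
$\cA\pi\to\cA\pi'$.

\begin{thm}\label{KM}
Suppose that all the partial sums of $\Lambda\in P^n$ are dominant, and let $\lambda$ be the total sum. Then
$\pi_\Lambda\sim\pi_\lambda$ and $\cA\pi_\Lambda=\cF\pi_\Lambda$.
\end{thm}
\pf
We claim that $\theta_p\sim\theta_{p'}$ for $\nu\in P^+$ and $p,p'\in C$. By Proposition \ref{deform} and symmetry, we need only
show that $D\theta_p=D'\theta_p\ne\zero$ implies $D\theta_{p'}=D'\theta_{p'}$. Let $D^*$ be obtained by reversing $D$
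and exchanging $e_i$ with $f_i$ for each $i$. Then $D^*D'\theta_p=\theta_p$, and all the $m_i$ of this path vanish.
By Proposition \ref{deform}, $D^*D'\theta_{p'}$ is nonzero and has the same property. So it equals $\theta_{p'}$ by
Lemma \ref{top}. Applying $D$ proves the claim.

For $n\ge2$, take $\nu=\lambda_1+\lambda_2$, $p=\lambda_1$ and $p'=0$. We get
$\pi_{\lambda_1}\otimes\pi_{\lambda_2}\sim\pi_{\lambda_1+\lambda_2}$. The rule in Lemma \ref{basic} (2) involves only
$\varepsilon_i$ and $\varphi_i$, and it applies by Corollary \ref{concave}. Hence
$\pi_\Lambda\sim\pi_{(\lambda_1+\lambda_2,\lambda_3,\ldots,\lambda_n)}$, and $\pi_\Lambda\sim\pi_\lambda$ by induction.

Finally, apply Lemma \ref{top} with $\nu=\lambda$ and $p=0$. The weights in $\cA\pi_\lambda$ are $\preceq\lambda$,
so repeated use of the $e_i$ takes any element to one with all $m_i=0$, that is, to $\pi_\lambda$. Thus
$\cA\pi_\lambda=\cF\pi_\lambda$, and the isomorphism carries this equality over to $\pi_\Lambda$. \qed

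\section{The generalized Kac--Moody case}
We return to an arbitrary Borcherds--Cartan matrix. In this section, $\Lambda$ satisfies the
hypotheses of Theorem \ref{main}.

\subsection{Splitting of imaginary indices}
Fix a finite set $J\subset I$ and an integer $N\geq1$. Each argument below involves finitely many words and indices,
and we take $J$ and $N$ large enough for them. Following [\textbf{I}, \S 4.1], put
$$\widetilde J=\{(i,1)\mid i\in J\cap I^{re}\}\sqcup\{(i,q)\mid i\in J\cap I^{im},\ 1\le q\le N\},$$
and write $\bar x=i$ for $x=(i,q)$. The entries $\tilde a_{xx}=2$ and $\tilde a_{xy}=a_{\bar x\bar y}$, $x\ne y$,
form a generalized Cartan matrix, to which \S 3 applies. In a realization of it, choose weights $\tilde\lambda_k$ with
$\tilde\alpha_x^\vee(\tilde\lambda_k)=\alpha_{\bar x}^\vee(\lambda_k)$ for all $x$. The partial sums of
$\tilde\Lambda=(\tilde\lambda_1,\ldots,\tilde\lambda_n)$ are dominant.

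We call a word $G=f_{x_l}\cdots f_{x_1}$ \textit{simple} if no $x$ with $\bar x\in I^{im}$ occurs in it twice, and
put $\bar G=f_{\bar x_l}\cdots f_{\bar x_1}$. For $F\in\cF$, let $\widetilde F$ be the simple word obtained by
replacing each real $i$ with $(i,1)$, and the $q$-th occurrence from the right of each imaginary $i$ with $(i,q)$.

\begin{lem}\label{lift}
Let $G$ be simple. Then $G\pi_{\tilde\Lambda}\ne\zero$ if and only if $\bar G\pi_\Lambda\ne\zero$. In this case,
$$G\pi_{\tilde\Lambda}=\pi_{\tilde\Lambda}-\sum_{s=1}^l\psi_s\tilde\alpha_{x_s},\qquad
\bar G\pi_\Lambda=\pi_\Lambda-\sum_{s=1}^l\psi_s\alpha_{\bar x_s},$$
where the $s$-th letter contributes the same nondecreasing function $\psi_s$ on both sides. Moreover, $H_x$ for the first
path equals $H_{\bar x}$ for the second whenever $f_xG$ is simple.
\end{lem}
\pf
If $f_xG$ is simple, then $\tilde a_{xx_s}=a_{\bar x\bar x_s}$ for all $s$. So the displayed formulas give
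$H_x=H_{\bar x}$, and this function determines the effect of both $f_x$ and $f_{\bar x}$. Induction on $l$ proves the
formulas. Each $\psi_s$ is nondecreasing by Corollary \ref{concave} and Lemma \ref{basic} (1). \qed

A \textit{ramp} is a function on $[0,n]$ of the form $\min\{1,\max\{0,c(t-a)\}\}$, with integers $0\le a<n$ and
$c\ge1$. Distinct ramps are linearly independent, because their derivatives are nonzero multiples of the indicator
functions of the intervals $(a,a+1/c)$.

\begin{lem}\label{ramp}
Let $\eta\in\cF\pi_\Lambda$ and $i\in I^{im}$. Then $H_i^\eta$ is nondecreasing. If it is not zero, then
$g=\min\{1,H_i^\eta\}$ is a ramp, and $f_i\eta=\eta-g\alpha_i$.
\end{lem}
\pf
Write $\eta=\pi_\Lambda-\sum_j\Psi_j\alpha_j$. By Lemma \ref{lift} and Corollary \ref{concave}, each $\Psi_j$ is
nondecreasing, and concave on each $[k-1,k]$. By hypothesis (1), the same is true of
$H_i^\eta=H_i^{\pi_\Lambda}+\sum_j|a_{ij}|\Psi_j$. Also, the affine pieces of all the functions $H_j$ have integer
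coefficients: this holds for $\pi_\Lambda$, and it is preserved by the root operators.

Suppose that $H_i^\eta$ is not zero, and let $a<n$ be the largest integer at which it vanishes. On $[a,a+1]$, it
is the minimum of its affine pieces $c(t-a)+d$, where $c\ge0$. The first piece has $d=0$ and $c\ge1$.
The others have $d>0$ by concavity, so they are $\ge1$ on $[a,a+1]$. Hence $g$ is a ramp. The last assertion is
the definition of $f_i$. \qed

\begin{lem}\label{equal}
For $F,F'\in\cF$, we have $F\pi_\Lambda=F'\pi_\Lambda$ if and only if
$\widetilde F\pi_{\tilde\Lambda}=\widetilde F'\pi_{\tilde\Lambda}$.
\end{lem}
\pf
By Lemma \ref{lift}, we may assume that these paths are nonzero. The coefficient $\Psi_i$ of $\alpha_i$ in
$\pi_\Lambda-F\pi_\Lambda$ is the sum, over $q$, of the coefficients $\Psi_{(i,q)}$ of $\tilde\alpha_{(i,q)}$ in
$\pi_{\tilde\Lambda}-\widetilde F\pi_{\tilde\Lambda}$. It remains to show that $\Psi_i$ determines these summands.
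For real $i$, there is only one. For imaginary $i$, they are the ramps $\min\{1,H_i\}$ subtracted by the successive
letters $f_i$ of $F$, followed by zeros. By linear independence, $\Psi_i$ determines these ramps with their
multiplicities. No letter decreases $H_i$ at any point, so the ramps occur in pointwise nondecreasing order.
Thus their order is determined as well. \qed

\subsection{Proof of the isomorphism theorem}
\noindent\textit{\textbf{Proof of Theorem \ref{main}.}}\
Put $\tilde\lambda=\sum_k\tilde\lambda_k$, and apply \S 4.1 both to $\Lambda$ and to the one-term sequence $(\lambda)$.
By Lemma \ref{equal} and Theorem \ref{KM},
$$F\pi_\lambda=F'\pi_\lambda\iff
\widetilde F\pi_{\tilde\lambda}=\widetilde F'\pi_{\tilde\lambda}\iff
\widetilde F\pi_{\tilde\Lambda}=\widetilde F'\pi_{\tilde\Lambda}\iff
F\pi_\Lambda=F'\pi_\Lambda.$$
Likewise, by Lemma \ref{lift}, $F\pi_\lambda=\zero$ if and only if $F\pi_\Lambda=\zero$. Therefore
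$F\pi_\lambda\mapsto F\pi_\Lambda$ is a bijection $\cF\pi_\lambda\to\cF\pi_\Lambda$ which preserves weights and commutes
with all the $f_i$. For $i\in I^{im}$, it also commutes with $e_i$ by the definition in \S 2.3, and $\varepsilon_i=0$
on both sides.

Let $i\in I^{re}$ and $x=(i,1)$. By Lemma \ref{lift} and Theorem \ref{KM}, the bijection preserves $m_i$, and hence
$\varepsilon_i$ and $\varphi_i$. If $m_i=0$, then $e_i$ gives $\zero$ on both sides. Otherwise, Theorem \ref{KM}
provides a word $G$ in the lowering operators such that
$$e_x\widetilde F\pi_{\tilde\Lambda}=G\pi_{\tilde\Lambda},\qquad e_x\widetilde F\pi_{\tilde\lambda}=G\pi_{\tilde\lambda}.$$
Comparing weights shows that $G$ is simple. Since $H_x=H_i$, the operators $e_x$ and $e_i$ use the same function
$\chi$. So Lemma \ref{lift} gives $e_iF\pi_\Lambda=\bar G\pi_\Lambda$ and $e_iF\pi_\lambda=\bar G\pi_\lambda$.
Thus both sets are stable under $e_i$, and the bijection commutes with it. In view of (\ref{GLS}), the proof is complete. \qed

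When the $\lambda_k$ lie in the Tits cone, write $\lambda_k\in W\mu_k$ with $\mu_k\in P^+$. Then
$\pi_{\lambda_k}\in\mathbb{B}(\mu_k)$, since $f_j^c\pi_\mu=\pi_{r_j\mu}$ for real $j$ with $c=\alpha_j^\vee(\mu)\ge0$.
Hence $\cF\pi_\Lambda$ is a subset of the crystal
$\mathbb{T}=\mathbb{B}(\mu_1)\otimes\cdots\otimes\mathbb{B}(\mu_n)$ of concatenations. We finish by checking that it
does not matter in which of these two sets the imaginary operators $e_i$ are cut off. So $\cF\pi_\Lambda$ is a connected
component of $\mathbb{T}$.

\begin{prop}\label{comp}
If $\zeta\in\mathbb{T}$, $i\in I^{im}$ and $f_i\zeta\in\cF\pi_\Lambda$, then $\zeta\in\cF\pi_\Lambda$.
\end{prop}
\pf
Write $f_i\zeta=F\pi_\Lambda$, and apply Lemma \ref{ramp} to each factor of $\zeta$. We find that
$g=\min\{1,H_i^\zeta\}$ is a ramp and $\zeta=F\pi_\Lambda+g\alpha_i$. As the $\mu_k-\lambda_k$ involve only real simple roots,
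we also find that the coefficient of $\alpha_i$ in $\pi_\Lambda-\zeta$ is a sum of ramps. By linear independence, $g$ is one of
the ramps subtracted by $F$, say the coefficient $\Psi_x$ with $x=(i,q)$. For $\widetilde F\pi_{\tilde\Lambda}$,
we then have
$$H_x=H_i^{F\pi_\Lambda}+(a_{ii}-2)g=H_i^\zeta-2g.$$
This equals $-g$ until $g$ reaches $1$, and is $\ge-1$ afterwards. Hence $e_x$ adds $g\tilde\alpha_x$ to
$\widetilde F\pi_{\tilde\Lambda}$. As above, the result is $G\pi_{\tilde\Lambda}$ for a simple word $G$, and
Lemma \ref{lift} gives $\zeta=\bar G\pi_\Lambda$. \qed

\end{document}
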